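\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\Ls}{\mathscr L}
\newcommand{\Hs}{\mathscr H^{d-1}}
\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[On the limit of spectral partitions as $p\to1^+$]{On the limit of spectral partitions as $p\to1^+$:\\ arbitrary sets and sharp rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
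We identify the limit as $p\to1^+$ of the $p$-eigenvalue partition problem on every bounded measurable set, and we characterize when it is the $N$-Cheeger constant. We show that the convergence has exact order $(p-1)|\log(p-1)|$ on convex and on $C^{1,1}$ sets, but can be faster on a non-convex polygon.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cheeger problem}

Let $d\ge2$ and let $\Omega\subset\R^d$ be bounded and measurable. Its Cheeger constant and, for $p>1$, its first $p$-eigenvalue are
\[
h(\Omega)=\inf_{E\subset\Omega,\ |E|>0}\frac{\per(E)}{|E|},
\qquad
\lambda_{1,p}(\Omega)=\inf_{u\in W^{1,p}_0(\Omega)\setminus\{0\}}\frac{\int|\nabla u|^p}{\int|u|^p}.
\]
As in~\cite{SS}, $W^{1,p}_0(\Omega)$ consists of the functions in $W^{1,p}(\R^d)$ that vanish a.e.\ outside $\Omega$. Thus neither quantity is affected by removing a negligible set, such as a slit. On regular domains, $\lambda_{1,p}(\Omega)\to h(\Omega)$ as $p\to1^+$ by a theorem of Kawohl and Fridman~\cite{KF}.

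\subsection{Partition problems}

An \emph{$N$-set} $\E=(\E_1,\dots,\E_N)$ of $\Omega$ consists of $N$ essentially disjoint subsets of positive measure, its \emph{chambers}. It is an \emph{$N$-cluster} if they have finite perimeter. For a reference function $\Phi\colon\R^N_+\to[0,\infty)$, let
\[
H(\Omega)=\inf_{N\text{-clusters}}\Phi\left(\frac{\per(\E)}{|\E|}\right),
\qquad
\Ls_p(\Omega)=\inf_{N\text{-sets}}\Phi\big(\lambda_{1,p}(\E)\big),
\]
all operations being performed chamber by chamber. These are the constants $H^{\Phi,N}(\Omega)$ and $\Ls^{\Phi,N}_{1,p}(\Omega)$ of~\cite{SS}. Minimizers for $H(\Omega)$ are called \emph{$\Phi$-Cheeger $N$-clusters}.

\subsection{Previous results and main aim}

The identity
\begin{equation}\label{eq:identity}
\lim_{p\to1^+}\Ls_p(\Omega)=H(\Omega)
\end{equation}
was studied by Caroccia~\cite{Car} for the $1$-norm and by Bobkov and Parini~\cite{BP} for the supremum norm. Saracco and Stefani~\cite[Th.~5.24]{SS} proved it for all continuous, increasing, coercive $\Phi$, when $\Omega$ is open and
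\begin{equation}\label{eq:old}
\per(\Omega)<\infty,\qquad\Hs(\partial\Omega\setminus\partial^*\Omega)=0.
\end{equation}
Their proof, like that of~\cite{BP}, rests on the regularity of minimizers and on Schmidt's interior approximation~\cite{Sch}. Gui, Hu and Li~\cite{GHL} showed that a bounded set of finite perimeter admits such an approximation exactly when $\Hs$-a.e.\ boundary point fails to have density one. For $N=1$ and the classical Sobolev space, the limit is known to be an infimum over smooth compactly contained sets, see~\cite{BBP}. The only sharp rates known to us are the one-dimensional one and the expansion for a ball by Benedikt and Dr\'abek~\cite{BD}.

Our first aim is to remove every assumption on $\Omega$. We define a set $Z_\Omega$ by a Wiener-type condition and prove in Theorem~\ref{res:limit} that
\begin{equation}\label{eq:main}
\lim_{p\to1^+}\Ls_p(\Omega)=\inf_{N\text{-clusters}}\Phi\left(\frac{\per_\Omega(\E)}{|\E|}\right),
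\qquad
\per_\Omega(E)=\per(E)+\sigma(E^{(1)}\cap Z_\Omega),
\end{equation}
where $\sigma$ is the De Giorgi measure and $E^{(1)}$ is the set of density points of $E$. This gives a necessary and sufficient condition for~\eqref{eq:identity} when $\Phi$ is strictly increasing, and the weakest local condition on $\Omega$ that ensures it (Theorem~\ref{res:local}). In particular, for open sets, \eqref{eq:old} can be replaced by $\Hs(\partial\Omega\cap\Omega^{(1)})=0$. The extra term in~\eqref{eq:main} is needed: \eqref{eq:identity} can fail by an arbitrarily large amount on connected open sets of finite perimeter (Theorem~\ref{res:gap}).

The functional $\per_\Omega$ has the form introduced for thin obstacles by De Giorgi, Colombini and Piccinini~\cite{DCP}. See~\cite{CDLP} for its role in relaxation in $W^{1,1}$, and~\cite{ScS} for limits of $p$-Laplace obstacle problems. Here the obstacle is not given in advance. We have to identify it, and to build disjoint recovery sequences with gradients integrable to a power larger than one.

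Our second aim is the rate. Let $\eps=p-1$ and let $\Phi$ be $1$-homogeneous, for instance an increasing norm. For every $N$, Theorem~\ref{res:rate} gives
\[
1+c\,\eps\log\tfrac1\eps\le\frac{\Ls_p(\Omega)}{H(\Omega)}\le1+\eps\log\tfrac1\eps+C\eps .
\]
The upper bound holds on all Lipschitz sets, and its coefficient $1$ is optimal. The lower bound requires in addition an exterior ball condition. Without it, there is a polygon on which the error is only $O(\eps\log\log\frac1\eps)$ (Theorem~\ref{res:polygon}). We do not determine the exact coefficient of $\eps\log\frac1\eps$ for a general domain.

\subsection{Organization of the paper}

Section~\ref{sec:notation} contains the definitions and the facts we quote from potential theory. Section~\ref{sec:relaxed} studies $\per_\Omega$. Section~\ref{sec:limit} is devoted to the limit and Section~\ref{sec:rate} to the rate.

\section{Notation and definitions}\label{sec:notation}

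\subsection{Notation}

We write $E^{(t)}$ for the set of points where $E$ has density $t$, $\partial^*E$ for the reduced boundary, and $\Hs_\infty$ for the Hausdorff content. Integrals and total variations are over $\R^d$ unless otherwise stated. We use~\cite{AFP,EG} for the basic theory of $BV$ and Sobolev functions. We fix a radial mollifier $\varrho_\delta\ge0$ supported in $B_\delta$, and set
\[
T_{a,b}(t)=\min\left\{1,\frac{(t-a)_+}{b-a}\right\},\qquad0\le a<b\le1.
\]

The boxing inequality, together with Federer's theorem, gives $\Hs_\infty(\R^d\setminus G^{(0)})\le C\per(G)$ for bounded $G$. We use it in the following form. If $\per(F)<\infty$, $\phi\colon\R^d\to[0,1]$ is Lipschitz, and $\phi\chi_F$ has bounded support, then
\begin{equation}\label{eq:boxing}
\Hs_\infty\big(\{\phi=1\}\setminus F^{(0)}\big)\le C\left(\int_F|\nabla\phi|+\int_{\partial^*F}\phi\,d\Hs\right).
\end{equation}
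Indeed, the bracket is the total variation of $\phi\chi_F$. By the coarea formula it bounds the perimeter of $G=\{\phi>t\}\cap F$ for some $t\in(0,1)$, and $\{\phi=1\}\setminus F^{(0)}$ does not meet $G^{(0)}$.

\subsection{Reference function}

Throughout, $\Phi$ is continuous, $\Phi(v)\to\infty$ as $|v|\to\infty$, and $\Phi$ is \emph{increasing}: $\Phi(v)\le\Phi(w)$ if $v\le w$ component-wise. It is \emph{strictly increasing} if the inequality is strict whenever also $v\ne w$. We let $\Phi=\infty$ on vectors with an infinite entry, and $\inf\emptyset=\infty$.

A \emph{$(p,N)$-function} of $\Omega$ is an $N$-tuple $u$ of non-zero, non-negative functions in $W^{1,p}_0(\Omega)$ with $u_iu_j=0$ a.e.\ for $i\ne j$. Set $R_p(u_i)=\int|\nabla u_i|^p/\int u_i^p$. Since $\Phi$ is continuous and increasing,
\begin{equation}\label{eq:functional}
\Ls_p(\Omega)=\inf\big\{\Phi(R_p(u)):u\text{ is a $(p,N)$-function of }\Omega\big\}.
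\end{equation}
If $\|u_i\|_{L^p}=1$, H\"older's inequality gives
\begin{equation}\label{eq:cheeger}
\int|\nabla(u_i^p)|\le p\,R_p(u_i)^{1/p},
\end{equation}
whence Cheeger's inequality $\lambda_{1,p}\ge(h/p)^p$.

If $H(\Omega)<\infty$, then $\Phi$-Cheeger $N$-clusters exist. Indeed, along a minimizing sequence the ratios are bounded, so the perimeters are bounded above and, by the isoperimetric inequality, the volumes are bounded below.

\subsection{De Giorgi measure}

For $A\subset\R^d$ and $\eta\in(0,1]$, let
\[
\sigma_\eta(A)=\inf\left\{\int|\nabla v|+\frac1\eta\int v:\ 0\le v\in W^{1,1}(\R^d),\ v\ge1\text{ a.e.\ near }A\right\},
\]
and let $\sigma(A)=\sup_\eta\sigma_\eta(A)=\lim_{\eta\to0^+}\sigma_\eta(A)$. Each $\sigma_\eta$ is an outer measure. The outer measure $\sigma$ is Borel, has the same null sets as $\Hs$, and equals $2\Hs$ on Borel subsets of $C^1$ hypersurfaces, see~\cite{DCP,CDLP,ScS}. Covering by balls shows that
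\begin{equation}\label{eq:content}
\sigma_\eta(A)\le\frac{\sigma_1(A)}\eta\le\frac C\eta\left(\Hs_\infty(A)+\Hs_\infty(A)^{\frac d{d-1}}\right).
\end{equation}

\subsection{Thick set and relaxed perimeter}

For $q\in(1,2)$, let $C_q(A)$ be the infimum of $\|v\|_{W^{1,q}}^q$ among functions with $v\ge1$ a.e.\ near $A$. The set $A$ is \emph{$q$-thin} at $x$ if
\[
\int_0^1\left(\frac{C_q(A\cap B_r(x))}{r^{d-q}}\right)^{\frac1{q-1}}\frac{dr}r<\infty.
\]
We quote two facts, see~\cite{HW} and~\cite[Chs.~5 and~6]{AH}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $u\in W^{1,q}(\R^d)$, then every $x$ outside a $C_q$-null set is a Lebesgue point of $u$, with value $\tilde u(x)$, and $\{|\tilde u-\tilde u(x)|\ge t\}$ is $q$-thin at $x$ for all $t>0$. Moreover, $C_q$-null sets are $\Hs$-null.
\item\label{F2} (Choquet property.) For all $A\subset\R^d$ and $\gamma>0$, there is an open set $U$ that contains every point at which $A$ is $q$-thin and satisfies $C_q(A\cap U)<\gamma$.
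\end{enumerate}

\begin{definition}[Thick set and relaxed constant]
We let $Z_\Omega$ be the set of points at which $\Omega^{(0)}$ is not $q$-thin for any rational $q\in(1,2)$. For $E\subset\Omega$, we define $\per_\Omega(E)$ as in~\eqref{eq:main}, and we denote the infimum in~\eqref{eq:main} by $H_*(\Omega)$.
\end{definition}

The definition is local: $Z_{\Omega\cap B}\cap B=Z_\Omega\cap B$ for every open ball $B$. If $\Omega$ is open, then $Z_\Omega\cap\Omega=\emptyset$.

\begin{lemma}[Properties of $Z_\Omega$]\label{res:Z}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item If $p>1$ and $u\in W^{1,p}_0(\Omega)$, then $\Hs$-a.e.\ $x\in Z_\Omega$ is a Lebesgue point of $u$ with value $0$.
\item Given a ball $B$ and $\eta>0$, there are open sets $U_n$ covering $\R^d\setminus Z_\Omega$, exponents $q_n>1$ and functions $0\le v_n\in W^{1,q_n}(\R^d)$ such that $v_n\ge1$ a.e.\ on $U_n\setminus\Omega$ and $\sum_n\|v_n\|_{W^{1,1}(B)}\le\eta$.
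\end{enumerate}
\end{lemma}

\begin{proof}
For (i), fix a rational $q\in(1,\min\{p,2\})$, so that $u\in W^{1,q}(\R^d)$. We have $\tilde u=0$ at every Lebesgue point in $\Omega^{(0)}$, hence on $\Omega^{(0)}$ up to a $C_q$-null set. If $x$ is as in~\ref{F1} and $\tilde u(x)\ne0$, then $\{\tilde u=0\}$ is $q$-thin at $x$. So is $\Omega^{(0)}$, and therefore $x\notin Z_\Omega$.

For (ii), enumerate the rationals $q_n\in(1,2)$ and apply~\ref{F2} with $A=\Omega^{(0)}$ and $q=q_n$. This gives $U_n$, and $v_n\ge1$ a.e.\ on $U_n\cap\Omega^{(0)}$ with arbitrarily small $W^{1,q_n}$ norm. Almost every point outside $\Omega$ lies in $\Omega^{(0)}$, and H\"older's inequality on $B$ concludes the proof.
\end{proof}

\section{Properties of the relaxed perimeter}\label{sec:relaxed}

In this section, we show that $\per_\Omega$ is recovered by Sobolev functions vanishing outside $\Omega$, and that it is lower semicontinuous.

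\subsection{One-sided approximation}

The following lemma is a version of the one-sided approximation of~\cite{CTZ,CT}, with errors measured in Hausdorff content.

\begin{lemma}[Mollified sets]\label{res:onesided}
Let $E$ be bounded with finite perimeter, and let $f_k=\chi_E*\varrho_{1/k}$. As $k\to\infty$,
\begin{enumerate}[label=(\roman*)]
\item $T_{a,b}(f_k)\to\chi_E$ in $L^1$ and $\int|\nabla T_{a,b}(f_k)|\to\per(E)$;
\item $\Hs_\infty(\{f_k\ge\frac23\}\setminus E^{(1)})\to0$ and $\Hs_\infty(\{f_k\le\frac13\}\cap E^{(1)})\to0$.
\end{enumerate}
Consequently,
\begin{equation}\label{eq:capE}
\sigma_\eta(E^{(1)})\le\per(E)+|E|/\eta.
\end{equation}
\end{lemma}

\begin{proof}
The $L^1$ convergence is clear. Omitting terms with zero coefficient, we have
\[
a\int|\nabla T_{0,a}(f_k)|+(b-a)\int|\nabla T_{a,b}(f_k)|+(1-b)\int|\nabla T_{b,1}(f_k)|=\int|\nabla f_k|\le\per(E).
\]
Each integral on the left has lower limit at least $\per(E)$, and (i) follows.

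For (ii), let $(F,\phi_k)$ be either $(\R^d\setminus E,\,T_{1/2,2/3}(f_k))$ or $(E,\,1-T_{1/3,1/2}(f_k))$. Since $f_k\to\frac12$ on $\partial^*E$, in both cases $\int_{\partial^*F}\phi_k\,d\Hs\to0$. Also $\phi_k\chi_{\R^d\setminus F}\to\chi_{\R^d\setminus F}$ locally in $L^1$, so lower semicontinuity of the total variation gives
\[
\liminf_k\int_{\R^d\setminus F}|\nabla\phi_k|\ge\per(E).
\]
By (i), $\int_F|\nabla\phi_k|\to0$. Now~\eqref{eq:boxing} yields (ii).

Finally, $T_{0,1/3}(f_k)$ is admissible for $\sigma_\eta(\{f_k>\frac13\})$. Thus~\eqref{eq:capE} follows from (i), (ii), \eqref{eq:content} and subadditivity.
\end{proof}

\subsection{Recovery sequences}

\begin{proposition}[Recovery]\label{res:recovery}
Let $E\subset\Omega$ with $\per_\Omega(E)<\infty$, and let $f_k=\chi_E*\varrho_{1/k}$. For large $k$, there are $r_k>1$ and $u_k\in W^{1,r_k}_0(\Omega)$ such that
\[
0\le u_k\le\chi_{\{f_k\ge2/3\}},\qquad u_k\to\chi_E\text{ in }L^1,\qquad\limsup_k\int|\nabla u_k|\le\per_\Omega(E).
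\]
\end{proposition}

\begin{proof}
Let $m=\sigma(E^{(1)}\cap Z_\Omega)$ and $S_k=\{f_k\ge\frac23\}$. The sets $S_k$ are compact and lie in a fixed ball $B$. By Lemma~\ref{res:onesided}(ii) and~\eqref{eq:content}, there are $\eta_k\to0^+$ with $\sigma_{\eta_k}(S_k\setminus E^{(1)})\le\eta_k$. Hence $\sigma_{\eta_k}(S_k\cap Z_\Omega)\le m+\eta_k$. We can therefore find an open set $G\supset S_k\cap Z_\Omega$ and $0\le g\in W^{1,1}(\R^d)$ such that $g\ge1$ a.e.\ on $G$ and
\begin{equation}\label{eq:g}
\int|\nabla g|+\frac1{\eta_k}\int g\le m+2\eta_k.
\end{equation}

Take $U_n,q_n,v_n$ from Lemma~\ref{res:Z}(ii) with $\eta=\eta_k$. By compactness, $S_k\subset G\cup U_1\cup\dots\cup U_l$ for some $l\ge1$. The set $K=S_k\setminus(U_1\cup\dots\cup U_l)$ is a compact subset of $G$. So a fine mollification $\bar g$ of $g$ satisfies $\bar g\ge1$ near $K$, and still satisfies~\eqref{eq:g}. Define
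\[
u_k=\big(T_{2/3,1}(f_k)-\bar g-v_1-\dots-v_l\big)_+ .
\]
This function vanishes outside $S_k$ and belongs to $W^{1,r_k}(\R^d)$ with $r_k=\min_{n\le l}q_n>1$. It vanishes on $K$, and a.e.\ on $U_n\setminus\Omega$ for $n\le l$. Hence it vanishes a.e.\ outside $\Omega$. Finally,
\[
\|u_k-T_{2/3,1}(f_k)\|_{L^1}\le\eta_k(m+2\eta_k)+\eta_k,
\qquad
\int|\nabla u_k|\le\int|\nabla T_{2/3,1}(f_k)|+m+3\eta_k,
\]
and we conclude by Lemma~\ref{res:onesided}(i).
\end{proof}

\subsection{Lower semicontinuity}

The next result is the counterpart of the semicontinuity theorem of~\cite{DCP}. We give a direct proof.

\begin{proposition}[Lower semicontinuity]\label{res:lsc}
If $E_k\subset\Omega$ and $E_k\to E$ in $L^1$, then $\per_\Omega(E)\le\liminf_k\per_\Omega(E_k)$.
\end{proposition}

\begin{proof}
We may assume that $\per_\Omega(E_k)\to L<\infty$, so that $\per(E)<\infty$. Proposition~\ref{res:recovery} gives $r_k>1$ and $u_k\in W^{1,r_k}_0(\Omega)$ with $0\le u_k\le1$, $u_k\to\chi_E$ in $L^1$ and $\limsup_k\int|\nabla u_k|\le L$.

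Fix $\gamma,r>0$ and a compact set $K\subset\partial^*E$ with $\per(E;\R^d\setminus K)<\gamma$. Put
\[
V=\{\dist(\cdot,K)<r\},\qquad A_r=E^{(1)}\cap Z_\Omega\cap\{\dist(\cdot,K)>2r\}.
\]
Let $\zeta=\min\{1,(\dist(\cdot,K)-r)_+/r\}$ and $g_k=\zeta(1-u_k)\chi_E$. Then $g_k\to0$ in $L^1$, and
\[
|Dg_k|(\R^d)\le\int_{\R^d\setminus V}|\nabla u_k|+\frac1r\int_E(1-u_k)+\gamma.
\]
By Lemma~\ref{res:Z}(i), $\Hs$-a.e.\ point of $A_r$ is a density point of $\{g_k>t\}$ for every $t\in(0,1)$. Applying~\eqref{eq:capE} to these sets and integrating in $t$, we get $\sigma_\eta(A_r)\le|Dg_k|(\R^d)+\|g_k\|_{L^1}/\eta$. Letting $k\to\infty$ and then $\eta\to0^+$ gives
\[
\sigma(A_r)\le\liminf_k\int_{\R^d\setminus V}|\nabla u_k|+\gamma.
\]
Since $V$ is open, also $\per(E)-\gamma\le\liminf_k\int_V|\nabla u_k|$. Thus $\per(E)+\sigma(A_r)\le L+2\gamma$. As $K\cap E^{(1)}=\emptyset$, we have $\sigma(A_r)\to\sigma(E^{(1)}\cap Z_\Omega)$ as $r\to0^+$. The claim follows by letting $\gamma\to0^+$.
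\end{proof}

\section{Limit of the spectral problem}\label{sec:limit}

In this section, we prove~\eqref{eq:main} and decide when it reduces to~\eqref{eq:identity}.

\subsection{Identification of the limit}

\begin{theorem}[Limit on arbitrary sets]\label{res:limit}
For every bounded measurable set $\Omega\subset\R^d$,
\[
\lim_{p\to1^+}\Ls_p(\Omega)=H_*(\Omega)\in[H(\Omega),\infty].
\]
Moreover, the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $H_*(\Omega)<\infty$, then it is attained. More precisely, let $p_k\to1^+$ and let $u^k$ be $(p_k,N)$-functions with $\|u^k_i\|_{L^{p_k}}=1$ and $\Phi(R_{p_k}(u^k))\to H_*(\Omega)$. Up to a subsequence, $(u^k_i)^{p_k}\to g_i$ in $L^1$, and $(\{g_i>t_i\})_{i}$ attains $H_*(\Omega)$ for suitable $t_i>0$.
\item Let $H(\Omega)<\infty$. Identity~\eqref{eq:identity} holds if some $\Phi$-Cheeger $N$-cluster $\E$ satisfies
\[
\Hs\big(\E_i^{(1)}\cap Z_\Omega\big)=0\quad\text{for }i=1,\dots,N.
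\]
If $\Phi$ is strictly increasing, this condition is also necessary.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $\E$ be an $N$-cluster with $\per_\Omega(\E_i)<\infty$ for all $i$. Apply Proposition~\ref{res:recovery} to each chamber, obtaining $u_{k,i}$. Since $\sum_i\chi_{\E_i}*\varrho_{1/k}\le1$, the sets $\{\chi_{\E_i}*\varrho_{1/k}\ge\frac23\}$ are pairwise disjoint. So, for fixed large $k$, the tuple $u_k=(u_{k,i})_i$ is a $(p,N)$-function for all $p$ close to $1$. By dominated convergence, $R_p(u_k)\to R_1(u_k)$ as $p\to1^+$. Hence~\eqref{eq:functional} gives $\limsup_{p\to1^+}\Ls_p(\Omega)\le\Phi(R_1(u_k))$. Letting $k\to\infty$ and minimizing over $\E$, we get $\limsup_{p\to1^+}\Ls_p(\Omega)\le H_*(\Omega)$.

\emph{Lower bound and (i).} Let $p_k\to1^+$, and let $u^k$ be normalized $(p_k,N)$-functions with $\Phi(R_{p_k}(u^k))\to L<\infty$. Up to a subsequence, $R_{p_k}(u^k)\to a\in\R^N_+$ with $\Phi(a)=L$. By~\eqref{eq:cheeger}, the functions $g^k_i=(u^k_i)^{p_k}$ satisfy $\limsup_k\int|\nabla g^k_i|\le a_i$. We may thus assume that $g^k_i\to g_i$ in $L^1$ and a.e. Then $\int g_i=1$ and $g_ig_j=0$ for $i\ne j$.

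By Lemma~\ref{res:Z}(i), $\per_\Omega(\{g^k_i>t\})=\per(\{g^k_i>t\})$ for every $t>0$. Proposition~\ref{res:lsc} then gives, for a.e.\ $t>0$,
\[
\per_\Omega(\{g_i>t\})\le\varphi_i(t):=\liminf_k\per(\{g^k_i>t\}).
\]
By Fatou's lemma and the coarea formula,
\[
\int_0^\infty\varphi_i(t)\,dt\le a_i=a_i\int_0^\infty|\{g_i>t\}|\,dt.
\]
Hence there are $t_i>0$ such that $\E_i=\{g_i>t_i\}$ has positive measure and $\per_\Omega(\E_i)\le a_i|\E_i|$. Therefore $H_*(\Omega)\le\Phi(\per_\Omega(\E)/|\E|)\le L$. In view of~\eqref{eq:functional}, this proves the lower bound and (i).

\emph{Proof of (ii).} A cluster as in (ii) shows that $H_*(\Omega)\le H(\Omega)$. Conversely, suppose that $H_*(\Omega)=H(\Omega)$, and let $\E$ attain $H_*(\Omega)$. Then
\[
H(\Omega)\le\Phi\left(\frac{\per(\E)}{|\E|}\right)\le\Phi\left(\frac{\per_\Omega(\E)}{|\E|}\right)=H(\Omega).
\]
So $\E$ is a $\Phi$-Cheeger $N$-cluster. If $\Phi$ is strictly increasing, then $\sigma(\E_i^{(1)}\cap Z_\Omega)=0$ for all $i$.
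\end{proof}

\begin{corollary}\label{res:open}
If $\Omega$ is bounded and open, and $\Hs(\partial\Omega\cap\Omega^{(1)})=0$, then~\eqref{eq:identity} holds.
\end{corollary}

\begin{proof}
For $E\subset\Omega$ we have $E^{(1)}\cap Z_\Omega\subset\Omega^{(1)}\setminus\Omega\subset\partial\Omega\cap\Omega^{(1)}$. Thus $\per_\Omega(E)=\per(E)$.
\end{proof}

Points of $\partial^*\Omega$ have density $\frac12$, so Corollary~\ref{res:open} contains the case~\eqref{eq:old}. It also allows $\per(\Omega)=\infty$, and even $|\partial\Omega|>0$.

\begin{remark}[Classical Sobolev space]
Let $\Omega$ be open, and require the competitors in~\eqref{eq:functional} to lie in the closure of $C^\infty_c(\Omega)$. Then Theorem~\ref{res:limit} holds with $Z_\Omega$ replaced by $\R^d\setminus\Omega$. Indeed, Lemma~\ref{res:Z}(i) is standard in this case, and Lemma~\ref{res:Z}(ii) holds with $U_n=\Omega$ and $v_n=0$. The functions in Proposition~\ref{res:recovery} are then Lipschitz with compact support in $\Omega$.
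\end{remark}

\subsection{The optimal local condition}

\begin{theorem}[Characterization]\label{res:local}
For a bounded measurable set $\Omega$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\Hs(E^{(1)}\cap Z_\Omega)=0$ for every $E\subset\Omega$ of finite perimeter;
\item \eqref{eq:identity} holds on $\Omega\cap B$ for every open ball $B$, every $N$ and every $\Phi$;
\item $\lambda_{1,p}(\Omega\cap B)\to h(\Omega\cap B)$ as $p\to1^+$ for every open ball $B$.
\end{enumerate}
If $\per(\Omega)<\infty$, then (a) reads $\Hs(\Omega^{(1)}\cap Z_\Omega)=0$.
\end{theorem}

\begin{proof}
If $E\subset\Omega\cap B$, then $E^{(1)}\subset B$. So (a) implies (b) by the locality of $Z_\Omega$ and Theorem~\ref{res:limit}. Clearly (b) implies (c).

Assume (c), and suppose that $D=E^{(1)}\cap Z_\Omega$ is not $\Hs$-null for some $E\subset\Omega$ of finite perimeter. By the density theorems in~\cite[2.10.19]{Fed}, $\Hs$-a.e.\ $x\in D$ satisfies
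\[
\per(E;\overline B_r(x))=o(r^{d-1}),\qquad\limsup_{r\to0^+}r^{1-d}\,\Hs_\infty(D\cap B_r(x))>0.
\]
Take such a point as the origin, and choose $r_k\to0^+$ and $c>0$ with $\Hs_\infty(D\cap B_{r_k/2})\ge c\,r_k^{d-1}$. Testing with $E\cap B_{r_k}$ gives $r_k\,h(\Omega\cap B_{r_k})\le d+o(1)$. By (c) and Theorem~\ref{res:limit}(ii), with $N=1$ and $\Phi(v)=v$, the set $\Omega\cap B_{r_k}$ has a Cheeger set $r_kF_k$ such that $\Hs(r_kF_k^{(1)}\cap D)=0$. Thus
\begin{equation}\label{eq:contra}
\Hs_\infty\big(B_{1/2}\setminus F_k^{(1)}\big)\ge c.
\end{equation}

On the other hand, $F_k\subset B_1$ and $\per(F_k)\le(d+o(1))|F_k|$. The isoperimetric inequality forces $|B_1\setminus F_k|\to0$ and $\per(F_k)\to\per(B_1)$. Lower semicontinuity outside $\overline B_{3/4}$ then gives $\per(F_k;B_{3/4})\to0$. Apply~\eqref{eq:boxing} to $F=\R^d\setminus F_k$ and to a cut-off $\phi$ equal to $1$ on $B_{1/2}$ and supported in $B_{3/4}$. Its right-hand side tends to $0$, contradicting~\eqref{eq:contra}.
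\end{proof}

\subsection{Failure of the identity}

A slit is invisible to both problems. In the next example, we cover slits with balls so small that the perimeter barely changes, while Sobolev functions are forced to vanish on the slits.

\begin{theorem}[Gap]\label{res:gap}
For all $d\ge2$, $N$, $\Phi$ and $M>0$, there is a connected open set $\Omega\subset(0,1)^d$ with $\Hs(\partial\Omega)<\infty$ such that
\[
\Ls_p(\Omega)\ge H(\Omega)+M\quad\text{for every }p>1.
\]
\end{theorem}

\begin{proof}
Let $Q=(0,1)^d$, let $m\ge2$ be an integer, and set
\[
K=\{\tfrac1m,\dots,\tfrac{m-1}m\}\times[0,1-\tfrac1m]\times[0,1]^{d-2}.
\]
For each $k$, choose a $2^{-k}$-dense set $K_k\subset K$ with at most $C_m2^{k(d-1)}$ points. Let $U$ be the union of the closed balls of radius $2^{-k}k^{-2}$ centered in $K_k$, for all $k\ge k_0$. The sum of their perimeters is at most $C_m'\sum_{k\ge k_0}k^{-2(d-1)}$. We choose $k_0$ so that this sum is at most $1$, $|U|\le\frac1{2N}$, and $2^{-k_0}<\frac1{4m}$.

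The set $\Omega=Q\setminus(K\cup U)$ is open, because the balls accumulate only on $K$, and $\Hs(\partial\Omega)<\infty$. It is also connected. Each of its points can be moved parallel to $e_1$, away from the nearest plate of $K$, until $x_1\in\frac1m(\mathbb Z+\frac12)$. These sections of $Q$ are joined through $Q\cap\{x_2>1-\frac1{2m}\}$.

Cutting $Q$ into $N$ equal slabs and removing $K\cup U$, we obtain
\[
H(\Omega)\le\Phi(C_0,\dots,C_0),\qquad C_0=2N(2d+1).
\]

Now let $u\in W^{1,p}_0(\Omega)$. At $\Hs$-a.e.\ $x\in K$, the function $u$ has a Lebesgue point and $\int_{B_r(x)}|\nabla u|^p=o(r^{d-1})$, see~\cite[Sects.~2.4.3 and~4.8]{EG}. For $r=2^{1-k}$, the ball $B_r(x)$ contains a ball of radius $2^{-k}k^{-2}$ on which $u=0$. By Poincar\'e's inequality, the mean $u_r$ of $u$ on $B_r(x)$ satisfies
\[
k^{-2d}\,r^d\,|u_r|^p\le C\int_{B_r(x)}|u-u_r|^p\le Cr^{p+d-1}.
\]
Hence $|u_r|^p\le Ck^{2d}2^{-k(p-1)}\to0$, so that $\tilde u=0$ $\Hs$-a.e.\ on $K$.

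The precise representative is absolutely continuous on almost every line parallel to an axis. We integrate along segments of length $\frac1m$, parallel to $e_1$ in $\{x_2<1-\frac1m\}$ and to $e_2$ in the rest of $Q$. Almost every such segment has an endpoint, on $K\cup\partial Q$, where $\tilde u$ vanishes. This gives $\int|u|^p\le m^{-p}\int|\nabla u|^p$. Therefore $\Ls_p(\Omega)\ge\Phi(m,\dots,m)$, and it suffices to take $m$ large.
\end{proof}

\section{Rate of convergence}\label{sec:rate}

In this section, $\Phi$ is also positively $1$-homogeneous, and $\eps=p-1$. Constants do not depend on $\eps$. An open set $\Omega$ satisfies the \emph{exterior ball condition} if $\R^d\setminus\overline\Omega$ is a union of open balls of a fixed radius $\rho>0$. Bounded convex sets and bounded $C^{1,1}$ sets have this property.

\subsection{Sharp order}

\begin{theorem}[Rate]\label{res:rate}
Let $\Omega$ be a bounded open set with Lipschitz boundary. There is $C>0$ such that, for small $\eps$,
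\begin{equation}\label{eq:upper}
\Ls_p(\Omega)\le H(\Omega)\big(1+\eps\log\tfrac1\eps+C\eps\big).
\end{equation}
If $\Omega$ also satisfies the exterior ball condition, there is $c>0$ such that, for small $\eps$,
\begin{equation}\label{eq:lower}
\Ls_p(\Omega)\ge H(\Omega)\big(1+c\,\eps\log\tfrac1\eps\big).
\end{equation}
\end{theorem}

Both bounds use the following standard observation.

\begin{lemma}[Cutting]\label{res:cut}
Let $F$ be a finite or countable union of sets $F_j$ with $\per(F_j)/|F_j|=h(F_j)\le\Lambda$. For every bounded $G$,
\[
\per(G\setminus F)\le\per(G)+\Lambda|G\cap F|.
\]
\end{lemma}

\begin{proof}
We have $\per(G\setminus F_1)+\per(F_1\setminus G)\le\per(G)+\per(F_1)$ and $\per(F_1\setminus G)\ge\per(F_1)-h(F_1)|F_1\cap G|$. This proves the claim for a single set. Iterate, and use lower semicontinuity.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:upper}]
\emph{Step 1: almost minimality.} Among the clusters whose ratios do not exceed those of a given $\Phi$-Cheeger $N$-cluster, choose $\E$ minimizing the sum of the ratios $h_i=\per(\E_i)/|\E_i|$. It exists by compactness, and it is a $\Phi$-Cheeger $N$-cluster. Each $\E_i$ is a Cheeger set of $\Omega\setminus M_i$, where $M_i=\bigcup_{j\ne i}\E_j$. Let $\Lambda=\max_jh_j$. For $G\subset\Omega$, Lemma~\ref{res:cut} gives
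\[
\per(\E_i)-h_i|\E_i\setminus G|\le h_i|G\setminus M_i|\le\per(G\setminus M_i)\le\per(G)+\Lambda|G\setminus\E_i|.
\]
This is a global form of the almost minimality in~\cite{Car,BP}. By the coarea formula,
\begin{equation}\label{eq:almost}
\per(\E_i)\le\int|\nabla g|+\Lambda\|g-\chi_{\E_i}\|_{L^1}
\end{equation}
for every Lipschitz $g\colon\R^d\to[0,1]$ vanishing outside $\Omega$.

\emph{Step 2: test functions.} Since $\Omega$ is Lipschitz, there is $X\in C^\infty_c(\R^d;\R^d)$ with $X\cdot\nu_\Omega\le-1$ a.e.\ on $\partial\Omega$, see~\cite[Lem.~1.5.1.9]{Gri}. Multiply $X$ by a large constant. In the local graph coordinates, one sees that the diffeomorphism $\psi=\mathrm{id}+\eps X$ maps $\Omega+B_\eps$ into $\Omega$ for small $\eps$.

The functions $f_i=(\chi_{\E_i}*\varrho_\eps)\circ\psi^{-1}$ thus vanish outside $\Omega$. They satisfy $\sum_if_i\le1$ and
\[
|\nabla f_i|\le\frac C\eps,\qquad\int|\nabla f_i|\le\per(\E_i)+C\eps,\qquad\|f_i-\chi_{\E_i}\|_{L^1}\le C\eps.
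\]
Let $w_i=T_{0,1/2}(f_i)$ and $u_i=T_{1/2,1}(f_i)$. Both are within $C\eps$ of $\chi_{\E_i}$ in $L^1$, and $u$ is a $(p,N)$-function. Applying~\eqref{eq:almost} to $w_i$, we get
\[
\int|\nabla u_i|=2\int|\nabla f_i|-\int|\nabla w_i|\le\per(\E_i)+C\eps.
\]
Moreover, $\int u_i^p\ge|\E_i|-p\|u_i-\chi_{\E_i}\|_{L^1}\ge|\E_i|-C\eps$. Hence
\[
R_p(u_i)\le(C/\eps)^\eps\,h_i\,(1+C\eps)\le h_i\big(1+\eps\log\tfrac1\eps+C\eps\big).
\]
Now~\eqref{eq:upper} follows from~\eqref{eq:functional}, since $\Phi$ is increasing and homogeneous.
\end{proof}

For the lower bound, we dilate a competitor and cut it back to $\Omega$. The loss is controlled by the gradient near $\partial\Omega$, which the $p$-energy penalizes with a logarithmic weight.

\begin{proof}[Proof of~\eqref{eq:lower}]
Let $\Omega\subset B_R$. By~\eqref{eq:upper}, there is $M$ such that, for small $\eps$, we may restrict~\eqref{eq:functional} to competitors with $a_i:=R_p(u_i)\le M$ for all $i$. Cheeger's inequality bounds the $a_i$ away from zero. Normalize $\|u_i\|_{L^p}=1$, let $p'=p/\eps$, and define
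\[
s=c_0\,\eps\log\frac1\eps,\qquad c_0=\frac1{2dR\,(d/\rho+M+1)},\qquad\kappa=\frac1{dp'}\log\frac1s .
\]
The strip $S=\{y\in\Omega:\dist(y,\partial\Omega)\le Rs\}$ has measure $|S|\le Cs$. Fix $i$, and write $g=u_i^p$ and $m=\int_S|\nabla g|$.

\emph{Step 1: weighted Cheeger inequality.} By the Sobolev inequality and~\eqref{eq:cheeger},
\[
\int_Sg\le|S|^{1/d}\|g\|_{L^{d/(d-1)}}\le Cs^{1/d}.
\]
With $\omega=1+\kappa\chi_S$, it follows that $\int\omega^{p'}g\le1+e^{\kappa p'}\int_Sg\le C$. By H\"older's inequality,
\begin{equation}\label{eq:weighted}
\int|\nabla g|+\kappa m=p\int\omega\,u_i^{p-1}|\nabla u_i|\le p\,a_i^{1/p}C^{1/p'}\le(1+C_1\eps)\,a_i .
\end{equation}

\emph{Step 2: dilation.} Let $g_s(x)=(1+s)^{-d}g(x/(1+s))$, so that $\int g_s=1$ and $\int|\nabla g_s|=(1+s)^{-1}\int|\nabla g|$. If $x\notin\Omega$, $0\le t\le s$ and $x/(1+t)\in\Omega$, then $x/(1+t)\in S$. Integrating along rays, for a.e.\ $x\notin\Omega$ we find
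\[
g\Big(\frac x{1+s}\Big)\le R\int_0^s\big(|\nabla g|\chi_S\big)\Big(\frac x{1+t}\Big)\,dt .
\]
Therefore $\ell:=\int_{\R^d\setminus\Omega}g_s\le Rsm$. In particular, $\ell<1$ for small $\eps$.

\emph{Step 3: cutting.} Up to a null set, the complement of $\Omega$ is a countable union of balls of radius $\rho$. By Lemma~\ref{res:cut} and the coarea formula, $\hat g=g_s\chi_\Omega$ satisfies
\[
|D\hat g|(\R^d)\le\frac1{1+s}\int|\nabla g|+\frac d\rho\,\ell,\qquad\int\hat g=1-\ell .
\]
Let $b_i=(1+C_1\eps)a_i/(1+s)$. Since $\kappa/s\to1/(dc_0)$, for small $\eps$ we have $(1+s)(d/\rho+b_i)Rs\le\kappa$. Thus, by~\eqref{eq:weighted},
\[
|D\hat g|(\R^d)+b_i\ell\le\frac1{1+s}\left(\int|\nabla g|+\kappa m\right)\le b_i .
\]
That is, $|D\hat g|(\R^d)\le b_i\int\hat g$. Some superlevel set $\E_i\subset\Omega$ of $\hat g$ therefore has positive measure and satisfies $\per(\E_i)\le b_i|\E_i|$.

The dilation is the same for all $i$, so $\E$ is an $N$-cluster. Hence
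\[
H(\Omega)\le\Phi(b)=\frac{1+C_1\eps}{1+s}\,\Phi(a),
\]
and~\eqref{eq:lower} follows for any $c<c_0$.
\end{proof}

\begin{remark}[Optimality of the coefficient]\label{rem:copies}
Let $\Omega$ be the union of $N$ translates of a bounded Lipschitz open set $\Omega_0$, with disjoint closures. Then $h(\Omega)=h(\Omega_0)$ and $\lambda_{1,p}(\Omega)=\lambda_{1,p}(\Omega_0)$, whence
\[
\Ls_p(\Omega)/H(\Omega)=\lambda_{1,p}(\Omega_0)/h(\Omega_0).
\]
For a ball, this ratio is $1+\eps\log\frac1\eps+O(\eps)$ by~\cite{BD}. So the coefficient $1$ in~\eqref{eq:upper} cannot be lowered, for any $d$, $N$ and $\Phi$.
\end{remark}

\subsection{A polygon with faster convergence}

We now show that~\eqref{eq:lower} is false for general Lipschitz sets. By Remark~\ref{rem:copies}, it is enough to treat $N=1$. We use a domain whose smallest Cheeger set is bounded entirely by semicircles, which can slide along corridors at no cost.

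\begin{theorem}[Anomalous rate]\label{res:polygon}
There is a simple polygon $\Omega\subset\R^2$ with $h(\Omega)=1$ such that, for small $\eps$,
\[
1-C\eps\le\lambda_{1,p}(\Omega)\le1+\eps\log\log\tfrac1\eps+C\eps .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the polygon.} Let $a>b>0$ solve $ab=2\pi/\sqrt3$ and $a^2+b^2-ab=4$, so that $a\approx2.23$ and $b\approx1.62$. Let $Q$ be the closed hexagon with vertices $ae^{2\pi\mathrm ik/3}$ and $be^{\pi\mathrm i(2k+1)/3}$, $k=0,1,2$. Its sides have length $2$ and its area is $3\pi$. Its angles are less than $\pi$, because $b>a/2$. Non-consecutive vertices are at distance $\sqrt3a$, $\sqrt3b$ or $a+b$, all larger than $2$.

Erect an outer square on each side, and let $\Omega$ be the interior of the union of $Q$ and the six closed squares. In each square, use coordinates $(x,y)\in[-1,1]\times[0,2]$, with $\{y=0\}$ on $\partial Q$.

\emph{Step 2: the Cheeger constant.} We use the following result of Leonardi and Saracco~\cite[Th.~2.3]{LS}. Let $\Omega$ be a Jordan domain with $|\partial\Omega|=0$ and $h(\Omega)\le1$, and suppose that $\Omega^1=\{z\in\Omega:\dist(z,\partial\Omega)\ge1\}$ is non-empty and path-connected. Then $\Omega^1+B_1$ minimizes $\per(E)-|E|$ among subsets of $\Omega$.

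Here $\Omega^1\cap Q$ is $Q$ minus the six disjoint open unit discs centered at the vertices. This is a closed Jordan region with cusps at the midpoints of the sides. The rest of $\Omega^1$ consists of the six segments $\{x=0,\ 0\le y\le1\}$. So $\Omega^1$ is path-connected. Up to a null set, $\Omega^1+B_1$ is the union of $Q$ and the six regions $\{0\le y<1+\sqrt{1-x^2}\}$. Its perimeter and its area both equal $6(\pi+2)$. Hence $h(\Omega)\le1$, and the quoted result gives $h(\Omega)=1$. The lower bound in the statement is now Cheeger's inequality.

\emph{Step 3: the test function.} Let $\delta=1/\log\frac1\eps$ and $\tau=\eps^2$. Define $w=1$ on $Q$ and, in each square,
\[
w(x,y)=\min\left\{1,\Big(1-\frac{y-\sqrt{1-x^2}}\delta\Big)_+\right\}.
\]
For $p<2$ we have $w\in W^{1,p}(\Omega)$, and
\[
\int_\Omega w=6(\pi+\delta),\qquad
\int_\Omega|\nabla w|^p=6\delta^{-\eps}\int_{-1}^1\frac{dx}{(1-x^2)^{p/2}}=6\pi\delta^{-\eps}+O(\eps).
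\]
Let $u=\min\{w,\dist(\cdot,\partial\Omega)/\tau\}$ in $\Omega$, and $u=0$ elsewhere. Then $u\in W^{1,p}_0(\Omega)$. We estimate the area of $W=\{z\in\Omega:u(z)<w(z)\}$.

The set $W\cap Q$ lies within distance $\tau$ of the vertices. In a square, the distance from a point of $W$ to $\partial\Omega$ is $t=1-|x|$, and such a point satisfies
\[
t<\tau,\qquad0\le y<\sqrt{2\tau}+\delta(1-t/\tau).
\]
Summing over the twelve lateral walls gives $|W|\le6\delta\tau+C\tau^{3/2}$. Since $\delta\tau^{-\eps}=\delta+O(\eps)$ and $\tau^{1/2-\eps}=O(\eps)$, we obtain
\[
\int|\nabla u|^p\le\int_\Omega|\nabla w|^p+\tau^{-p}|W|\le6(\pi\delta^{-\eps}+\delta)+C\eps .
\]
Also $u^p\ge u-\eps$, because $0\le u\le1$, and so $\int u^p\ge6(\pi+\delta)-C\eps$. Therefore
\[
\lambda_{1,p}(\Omega)\le\delta^{-\eps}+C\eps\le1+\eps\log\log\tfrac1\eps+C\eps .\qedhere
\]
\end{proof}

\end{document}
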